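\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\title{The rank distance between matrix tuples and amplifications of linear sofic representations}
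\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the amplification problem for the rank metric in characteristic zero. The free group on two generators has linear sofic representations that are not conjugate but have conjugate amplifications, which cannot happen for unitary approximations. The examples come from pairs of rational matrices that stay a fixed distance from being simultaneously similar, although their $k$-fold direct sums are within $1/k$ of being so. We also prove that amplifications of bounded multiplicity always cancel. Thus a sequence of multiplicities can be cancelled exactly when it is bounded along the ultrafilter.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and related literature}

Infinite groups are often studied through finite models that obey the group law up to a small error. Three kinds of model have become standard: permutations with the Hamming distance (\emph{sofic} representations), unitaries with the Hilbert--Schmidt distance (\emph{hyperlinear} representations), and invertible matrices with the rank distance (\emph{linear sofic} representations, introduced by Arzhantseva and P\u{a}unescu \cite{AP17}).

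In each setting a model can be replaced by a direct sum of copies of itself. This operation, called \emph{amplification}, allows one to compare models of different sizes, and it is built into the definition of P\u{a}unescu's convex space of sofic representations \cite{Pau11}. The \emph{amplification problem} asks whether it loses information: if two models become conjugate after amplification, were they already conjugate? For exact finite-dimensional representations the answer is yes, by the Krull--Schmidt theorem. For approximate ones, the difficulty is that the number of copies may grow as the error shrinks, and the conjugating map may mix all of them.

For unitaries the answer is positive, whatever the multiplicities. This is due to Atkinson \cite{Atk16}; see \cite[Theorem 6.2]{MP21} for the matrix formulation. For permutations the question is Open Problem 6.1 of Munteanu and P\u{a}unescu \cite{MP21}, who treat constant multiplicities and expanders. It is also raised in \cite{AK19}. A parallel question for dense graphs has a strong positive answer: blowing up two graphs lowers their normalized edit distance by a factor of at most $3$ \cite{Pik10}, recently improved to $2$ \cite{BGG26}.

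The rank metric is the subject of this paper. Bachner \cite{Bac26} proved that linear sofic representations of certain amenable algebras are unique up to conjugacy, so the problem does not arise for them. For free groups we know of no earlier result, even for two copies. We have not seen the rank version stated separately in print. We formulate it as in \cite[Open Problem 6.1]{MP21}, with invertible matrices in place of permutations.

\subsection{Contributions}

We solve the rank version of the amplification problem over every field of characteristic zero. The answer is negative, in contrast with all the results above. There is an absolute constant $c>0$ such that, for every $k$, some pairs of invertible rational matrices are at rank distance at least $c$ over $\CC$, while their $k$-fold amplifications are at distance at most $1/k$ over $\Q$ (Theorem \ref{thm:finite}). Hence cancellation fails for every sequence of multiplicities tending to infinity, however slowly. We then prove that bounded multiplicities do cancel, for every group. The two results combine into a characterization (Theorem \ref{thm:dichotomy}). We make no claim about the problem for permutations.

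The examples come from a system of linear equations in which every scalar assignment violates a fixed fraction of the equations, although some assignment of $k\times k$ matrices satisfies each equation up to rank one. Several ingredients adapt known methods. The system contains the linearity test of Blum, Luby and Rubinfeld \cite{BLR93}, run on nested boxes as in work of Rubinfeld and Sudan \cite{RS92}. Each unknown is then carried by an irreducible representation of $\SL_3(\Z)$, which plays the role of the expander in the degree reduction of \cite{PY91}. To control approximate intertwiners of these representations, we combine the argument of Lubotzky and Zelmanov for dimension expanders \cite{LZ08} with a rescaling in the manner of Kempf--Ness \cite{KN79} and Forster \cite{For02}.

\subsection{Organization of the paper}

Notation is fixed next. In \S\ref{sec:structure} we define the rank distance and prove two tools for bounding it from below. The examples are constructed in \S\ref{sec:examples}. Linear sofic representations, including the case of bounded multiplicities, are treated in \S\ref{sec:sofic}. Some remaining questions appear in \S\ref{sec:discussion}.

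\subsection{Notation and basic terminology}

Throughout, $F$ is a field of characteristic zero. We write $\rk$ for the unnormalized rank, $I_k$ for the $k\times k$ identity matrix, and $E_{ab}$ for the matrix units. A square matrix whose kernel has dimension $r$ can be made invertible by adding a matrix of rank $r$; we use this without further comment.

For subspaces $X\subseteq Y$ of a Hilbert space, $Y\ominus X$ is the orthogonal complement of $X$ in $Y$. The unnormalized Hilbert--Schmidt norm is $\|\cdot\|_2$, and $\preceq$ is the semidefinite order.

We put $\Gamma:=\SL_3(\Z)$, and let $S$ be its generating set consisting of the six matrices $I_3+E_{ab}$ with $a\neq b$. The free group on two generators is $\mathbf{F}_2$.

\section{The structure of matrix tuples}\label{sec:structure}

\subsection{Distortion and the rank distance}

\begin{definition}[Rank distance]
Let $A,B\in M_n(F)^d$. The \emph{distortion} of $T\in M_n(F)$, and the \emph{rank distance} between $A$ and $B$, are
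\[
\dis(T):=\sum_{i=1}^d\rk(TA_i-B_iT),\qquad
d_F(A,B):=\frac1n\min_{T\in\GL_n(F)}\dis(T).
\]
The \emph{$k$-fold amplification} of $A$ is $A^{\oplus k}:=(A_1\otimes I_k,\dots,A_d\otimes I_k)$.
\end{definition}

Since $\rk(TA_i-B_iT)=\rk(TA_iT^{-1}-B_i)$ for invertible $T$, the function $d_F$ is a pseudometric. It vanishes exactly on simultaneously similar tuples, and it does not increase under amplification.

\begin{remark}[Change of field]\label{rem:field}
If $A$ and $B$ have rational entries, then $d_\CC(A,B)\le d_F(A,B)\le d_\Q(A,B)$. The first inequality holds because the entries of any $T\in\GL_n(F)$ generate a field that embeds in $\CC$.
\end{remark}

\subsection{Reduction to invertible pairs}

Any tuple can be stored in a pair of block matrices, an idea that goes back to Gelfand and Ponomarev \cite{GP69}. We need to know that this respects the rank distance. Given $A\in M_n(F)^d$, put $\ell:=d+2$ and define a pair $\widehat A$ of invertible operators on $F^\ell\otimes F^n$ by
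\[
\widehat A_1:=\diag(1,\dots,\ell)\otimes I_n,\qquad
\widehat A_2:=I_{\ell n}+\sum_{i=1}^{\ell-1}E_{i,i+1}\otimes I_n+\sum_{i=1}^{d}E_{i,i+2}\otimes A_i.
\]

\begin{lemma}\label{lem:pairs}
For all $A,B\in M_n(F)^d$ and $k\ge1$,
\[
d_F(\widehat A^{\oplus k},\widehat B^{\oplus k})\le d_F(A^{\oplus k},B^{\oplus k}),
\qquad
d_F(A,B)\le 6\ell^5\,d_F(\widehat A,\widehat B).
\]
\end{lemma}

\begin{proof}
The first inequality holds because passing from $T$ to $I_\ell\otimes T$ does not increase the distortion.

For the second, let $\widehat T=(T_{ij})$ be invertible, with distortion $D$ between $\widehat A$ and $\widehat B$. The $(i,j)$ block of $\widehat T\widehat A_1-\widehat B_1\widehat T$ is $(j-i)T_{ij}$. Hence the block diagonal part $T^\circ$ of $\widehat T$ satisfies $\rk(\widehat T-T^\circ)\le\ell^2D$. With $D':=3\ell^2D$, it follows that
\[
\dim\ker T_{11}\le D',\qquad \rk(T^\circ\widehat A_2-\widehat B_2T^\circ)\le D'.
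\]
The blocks of the last matrix include $T_{ii}-T_{i+1,i+1}$ and $T_{ii}A_i-B_iT_{i+2,i+2}$, so these have rank at most $D'$. Choose an invertible $T$ with $\rk(T-T_{11})\le D'$. Then $\rk(T-T_{ii})\le\ell D'$ for all $i$, and therefore $\dis(T)\le d(2\ell+1)D'\le6\ell^4D$. The normalization contributes one more factor of $\ell$.
\end{proof}

\subsection{Almost invariant subspaces}

Our next aim is to show that an operator whose commutators with a unitary representation of $\Gamma$ have low rank is close, in rank, to the commutant. We use property (T) in the following form.

\begin{theorem}[Kazhdan; see \cite{BHV08}, Chapter 1]\label{thm:kazhdan}
There is $\kappa>0$ such that, for every unitary representation $\pi$ of $\Gamma$ and every vector $\xi$ orthogonal to the invariant vectors,
$\sum_{s\in S}\|\pi(s)\xi-\xi\|^2\ge\kappa\|\xi\|^2$.
\end{theorem}

Put $C_0:=6/\kappa$. Let $\rho$ be a unitary representation of $\Gamma$ on a finite-dimensional complex Hilbert space $H$, and let $\cC$ be its commutant. For a subspace $X\subseteq H$, write $sX:=\rho(s)X$ and
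\[
\partial(X):=\sum_{s\in S}\bigl(\dim X-\dim(X\cap sX)\bigr).
\]

\begin{lemma}\label{lem:spread}
Suppose that $\dim(X\cap W)\le\frac12\dim W$ for every invariant subspace $W\subseteq H$. Then $\dim X\le C_0\,\partial(X)$.
\end{lemma}

\begin{proof}
Assume $X\ne0$. Let $n:=\dim H$, and let $\iota:X\to H$ be the inclusion. On the set $\mathcal P$ of positive definite $h\in\cC$ with $h\preceq I$, consider
\[
\Phi(h):=\log\det(\iota^*h\iota)-\tfrac23\log\det h.
\]

We first show that $\Phi$ attains its minimum. It is enough to prove that every sequence $h_j\in\mathcal P$ with $\det h_j\to0$ has a subsequence along which $\Phi(h_j)\to\infty$. Write the eigenvalues of $h_j$ as $\exp(-\mu_i^j)$, where $\mu_1^j\ge\dots\ge\mu_n^j\ge\mu^j_{n+1}:=0$. Pass to a subsequence along which the corresponding orthonormal eigenbases converge to a basis $e_1,\dots,e_n$, and the set $\mathcal R:=\{r:\mu_r^j>\mu_{r+1}^j\}$ does not depend on $j$. Put $H_r:=\operatorname{span}(e_1,\dots,e_r)$. For $r\in\mathcal R$ this is a limit of sums of eigenspaces of the $h_j$, so it is invariant.

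Let $\mathcal I:=\{r:\dim(X\cap H_r)>\dim(X\cap H_{r-1})\}$. Putting a basis of $X$ in echelon form shows that the maximal minor of $\iota$ with rows $\mathcal I$ is nonzero in the basis $(e_i)$. For large $j$, the same minor in the eigenbasis of $h_j$ therefore has modulus at least some $\gamma>0$. The Cauchy--Binet formula gives
\[
\log\det(\iota^*h_j\iota)\ge2\log\gamma-\sum_{i\in\mathcal I}\mu_i^j.
\]
Summing by parts, and applying the hypothesis to $H_r$ for $r\in\mathcal R$, we get
\[
\sum_{i\in\mathcal I}\mu_i^j
=\sum_{r\in\mathcal R}(\mu_r^j-\mu_{r+1}^j)\dim(X\cap H_r)
\le\frac12\sum_{i=1}^n\mu_i^j=-\frac12\log\det h_j.
\]
Thus $\Phi(h_j)\ge2\log\gamma-\frac16\log\det h_j\to\infty$, as required.

Now let $h$ be a minimizer, and let $P=h^{1/2}\iota(\iota^*h\iota)^{-1}\iota^*h^{1/2}$ be the orthogonal projection onto $X':=h^{1/2}X$. Since $h^{1/2}$ is an invertible element of $\cC$, we have $\partial(X')=\partial(X)$. Let $Q$ be the average of $gPg^{-1}$ over the compact closure of $\rho(\Gamma)$. Then $Q\succeq0$, $\tr Q=\dim X$, and $Q$ is the Hilbert--Schmidt orthogonal projection of $P$ onto $\cC$.

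The path $h^{1/2}\exp(-tQ)h^{1/2}$ stays in $\mathcal P$ for $t\ge0$. Differentiating $\Phi$ along it at $t=0$ gives $-\tr(PQ)+\frac23\tr Q\ge0$. Hence
\[
\|P-Q\|_2^2=\dim X-\tr(PQ)\ge\tfrac13\dim X.
\]
On the other hand, $P_s:=\rho(s)P\rho(s)^{-1}$ is the orthogonal projection onto $sX'$, so
\[
\|P_s-P\|_2^2=2\dim X'-2\tr(PP_s)\le2\bigl(\dim X'-\dim(X'\cap sX')\bigr).
\]
Theorem \ref{thm:kazhdan}, applied to the conjugation representation and the vector $P-Q$, yields $\frac\kappa3\dim X\le2\,\partial(X)$.
\end{proof}

\begin{proposition}\label{prop:commutant}
For every operator $T$ on $H$ there is $T'\in\cC$ such that
\[
\rk(T-T')\le C_0\sum_{s\in S}\rk\bigl(T\rho(s)-\rho(s)T\bigr).
\]
\end{proposition}

\begin{proof}
Let $X\subseteq H\oplus H$ be the graph of $T$, and let $\Gamma$ act by $\rho\oplus\rho$. The sum in the statement equals $\partial(X)$. Choose an invariant subspace $Y\subseteq H\oplus H$ that minimizes
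\[
\Delta(Y):=\dim X+\dim Y-2\dim(X\cap Y).
\]
Put $X_1:=X\cap Y$, let $X_2$ be the orthogonal projection of $X$ to $Y^\perp$, and put $X_3:=Y\ominus X_1$. Then $\Delta(Y)=\dim X_2+\dim X_3$. For invariant $W$, minimality gives
\begin{align*}
0&\le\Delta(Y\oplus W)-\Delta(Y)=\dim W-2\dim(X_2\cap W)&&\text{if }W\subseteq Y^\perp,\\
0&\le\Delta(Y\ominus W)-\Delta(Y)=\dim W-2\dim(X_3\cap W)&&\text{if }W\subseteq Y.
\end{align*}
The second identity uses $X\cap(Y\ominus W)=Y\ominus(X_3+W)$. So Lemma \ref{lem:spread} applies to $X_2\subseteq Y^\perp$ and to $X_3\subseteq Y$.

We have $\partial(X_3)=\partial(X_1)$, because $X_3\cap sX_3=Y\ominus(X_1+sX_1)$. Also, the projection to $Y^\perp$ maps $X\cap sX$ into $X_2\cap sX_2$ with kernel $X_1\cap sX_1$, so $\partial(X_1)+\partial(X_2)\le\partial(X)$. Together these give $\Delta(Y)\le C_0\,\partial(X)$.

Finally, let $K:=Y\cap(0\oplus H)$. Since $X\cap K=0$, we have $\dim K\le\dim Y-\dim X_1$. The invariant subspace $Y\ominus K$ is the graph of an equivariant map defined on an invariant subspace of $H$. Extend this map by zero on the orthogonal complement to obtain $T'\in\cC$. The graphs of $T$ and $T'$ meet in dimension at least $\dim X_1-\dim K$. Hence
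$\rk(T-T')\le\dim X-\dim X_1+\dim K\le\Delta(Y)$.
\end{proof}

\section{Distant tuples with close amplifications}\label{sec:examples}

This section is devoted to the following statement.

\begin{theorem}[Failure of cancellation]\label{thm:finite}
There is an absolute constant $c>0$ with the following property. For every $k\ge1$ there are arbitrarily large $n$ and pairs $A,B\in\GL_n(\Q)^2$ such that
\[
d_\CC(A,B)\ge c\qquad\text{and}\qquad d_\Q(A^{\oplus k},B^{\oplus k})\le\frac1k.
\]
\end{theorem}

\begin{remark}[Consequence for invariants]
By Remark \ref{rem:field}, both inequalities hold over every $F$. Any lower bound on $d_F$ that is unchanged by amplification is therefore at most $1/k$ on these pairs. This includes all lower bounds obtained from normalized ranks of matrix polynomials in the tuples. So the smallness of such bounds cannot imply the smallness of $d_F$ uniformly in $n$.
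\end{remark}

We prove Theorem \ref{thm:finite} in two steps: we construct a system of equations, and then encode it in two tuples.

\subsection{A system of linear equations}

\begin{definition}[Systems]
A \emph{system} consists of a finite set $V$ of unknowns and a list of $N\geq 1$ equations, possibly with repetitions, of the form
\[
a_{e1}\xi_{v(e,1)}+a_{e2}\xi_{v(e,2)}+a_{e3}\xi_{v(e,3)}=b_e\qquad(1\le e\le N).
\]
Here $a_{ei},b_e\in\Z$ and $a_{e1}=1$, and the three unknowns $v(e,i)\in V$ need not be distinct. Given matrices $\Xi_v\in M_k(\Q)$ for $v\in V$, the \emph{residual} of equation $e$ is $\sum_ia_{ei}\Xi_{v(e,i)}-b_eI_k$.
\end{definition}

Equations with two terms are included by taking $a_{e3}=0$. The next example shows why matrices can do better than scalars.

\begin{example}\label{ex:functional}
Suppose we want a linear function $\psi$ on $k\times k$ matrices with $\psi(I_k)=1$ and $\psi(uv^{\mathsf T})=0$ for all $u,v\in\{0,1\}^k$. If $\psi(z)=\sum_{a,b}\Psi_{ab}z_{ab}$ is scalar-valued, the first condition forces $\Psi\ne0$. A nonzero linear form is nonzero on at least half of $\{0,1\}^k$. Applying this twice shows that $\psi(uv^{\mathsf T})=u^{\mathsf T}\Psi v\neq0$ for at least a quarter of the pairs $(u,v)$. If matrix values are allowed, then $\psi(z)=z$ meets the first condition exactly, and each of the others up to rank one.
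\end{example}

It remains to enforce linearity using equations with three terms.

\begin{proposition}\label{prop:system}
For every $k\ge1$ there is a system such that
\begin{itemize}
\item some assignment of matrices in $M_k(\Q)$ has all residuals of rank at most one, and
\item every assignment of complex numbers violates more than $N/60$ equations.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\eta:=1/20$, and consider the following sets of $k\times k$ integer matrices:
\[
\Lambda_0:=\{0,1\}^{k\times k},\qquad
\Lambda_1:=\{0,\dots,20k^2-1\}^{k\times k},\qquad
\Lambda_2:=\{0,\dots,400k^4-1\}^{k\times k}.
\]
A union bound over the $k^2$ entries gives
\begin{equation}\label{eq:boxes}
|(\Lambda_1+z)\setminus\Lambda_1|\le\eta|\Lambda_1|\quad(z\in\Lambda_0),\qquad
|(\Lambda_2+y)\setminus\Lambda_2|\le\eta|\Lambda_2|\quad(y\in\Lambda_1).
\end{equation}
The unknowns are the symbols $f(\cdot)$ and $g(\cdot)$ that occur in the equations
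\begin{align}
f(x+y)-f(x)-g(y)&=0&&(x\in\Lambda_2,\ y\in\Lambda_1),\tag{Lin}\label{eq:lin}\\
g(y+uv^{\mathsf T})-g(y)&=0&&(y\in\Lambda_1,\ u,v\in\{0,1\}^k),\tag{Rk}\label{eq:rk}\\
g(y+I_k)-g(y)&=1&&(y\in\Lambda_1).\tag{Id}\label{eq:id}
\end{align}
We repeat the three families so that each makes up one third of the list. The matrix assignment $f(x)=x$, $g(y)=y$ has residual $uv^{\mathsf T}$ in \eqref{eq:rk} and zero elsewhere. This proves the first claim.

Suppose that a complex assignment violates at most $N/60$ equations. Then it violates at most an $\eta$ fraction of each family. Extend $f$ and $g$ by zero to all integer matrices, and write $D_zg(y):=g(y+z)-g(y)$, and similarly for $f$. Let $x\in\Lambda_2$ and $y\in\Lambda_1$ be independent and uniform.

Fix $z\in\Lambda_0$. With probability at least $1-3\eta$, we have $y+z\in\Lambda_1$ and \eqref{eq:lin} holds at both $(x,y)$ and $(x,y+z)$. Subtracting these two equations gives $D_zg(y)=D_zf(x+y)$. By \eqref{eq:boxes}, the laws of $(x+y,y)$ and $(x,y)$ are within $\eta$ in total variation. Hence $D_zg(y)=D_zf(x)$ with probability at least $1-4\eta$. Fixing the best value of $x$, we obtain a number $\psi(z)\in\CC$ such that
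\begin{equation}\label{eq:majority}
\Pr_y\bigl[D_zg(y)=\psi(z)\bigr]\ge1-4\eta=\tfrac45.
\end{equation}

Suppose that $z$, $z'$ and $z+z'$ all lie in $\Lambda_0$. In the identity
\[
D_{z+z'}g(y)=D_zg(y)+D_{z'}g(y+z),
\]
the three terms equal $\psi(z+z')$, $\psi(z)$ and $\psi(z')$ with probability at least $1-13\eta>0$, by \eqref{eq:boxes} and \eqref{eq:majority}. So $\psi(z+z')=\psi(z)+\psi(z')$. It follows that $\psi(z)=\sum_{a,b}\psi(E_{ab})z_{ab}$ for all $z\in\Lambda_0$.

Comparing \eqref{eq:id} with \eqref{eq:majority} gives $\psi(I_k)=1$. By Example \ref{ex:functional}, $\psi(uv^{\mathsf T})\ne0$ for at least a quarter of the pairs $(u,v)$. Then \eqref{eq:majority} shows that at least $\frac14\cdot\frac45>\eta$ of the equations \eqref{eq:rk} are violated. This is a contradiction.
\end{proof}

\subsection{From equations to tuples}

Fix a system. Call each pair $(e,i)$ a \emph{slot} of the unknown $v(e,i)$, and let $\deg(v)$ be the number of slots of $v$. Discard the unknowns with no slot. Note that $\sum_v\deg(v)=3N$.

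For a prime $p$, the group $\Gamma$ acts doubly transitively on the projective plane over $\Z/p\Z$. The rational functions on this finite set with sum zero therefore form a representation of dimension $p^2+p$ whose complexification is unitary and irreducible. By the prime number theorem, the number of primes with $t\le p^2+p\le2t$ tends to infinity with $t$. So for every sufficiently large integer $M$, we can choose such representations $Z_v$, one for each $v\in V$, with pairwise distinct dimensions and
\[
M\deg(v)\le\dim Z_v\le2M\deg(v).
\]
Inside $Z_v$, choose linearly independent $M$-dimensional subspaces $Z_{e,i}$, one for each slot of $v$, and identify each with $\Q^M$. These subspaces are arbitrary and need not be invariant. Define
\[
H:=H_0\oplus\bigoplus_{v\in V}(Z_v\otimes\Q^2),\qquad H_0:=\bigoplus_{e=1}^N(\Q^M\otimes\Q^3).
\]
Then $9MN\le\dim H\le15MN$. We use three kinds of operators on $H$.
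\begin{itemize}
\item The representation $\rho$ of $\Gamma$ acts trivially on $H_0$, and through the factor $Z_v$ on each $Z_v\otimes\Q^2$.
\item The operator $J$ vanishes on $H_0$ and equals $I\otimes J_0$ on each $Z_v\otimes\Q^2$, where $J_0(w,t):=(t,0)$.
\item For $\lambda\in\{0,1\}$, the operator $R^\lambda$ vanishes on each $Z_v\otimes\Q^2$. It maps the $e$th summand of $H_0$ into $\bigoplus_{i=1}^3(Z_{e,i}\otimes\Q^2)=\Q^M\otimes(\Q^2)^3$, acting as the identity on $\Q^M$ and on the second factor by
\[
(w_2,w_3,t)\longmapsto\bigl((\lambda b_et-a_{e2}w_2-a_{e3}w_3,\ t),\ (w_2,t),\ (w_3,t)\bigr).
\]
\end{itemize}
In particular,
\begin{equation}\label{eq:image}
\im R^\lambda=\bigoplus_{e=1}^N\Q^M\otimes U_e^\lambda,\qquad
U_e^\lambda:=\Bigl\{\bigl((w_i,t)\bigr)_{i=1}^3:\ \sum_{i=1}^3a_{ei}w_i=\lambda b_et\Bigr\}.
\end{equation}
Let $A^\lambda$ be the $8$-tuple $\bigl((\rho(s))_{s\in S},J,R^\lambda\bigr)$.

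\begin{proposition}[Matrix solutions give upper bounds]\label{prop:upper}
Suppose that some assignment $\Xi_v\in M_k(\Q)$ has all residuals of rank at most one. Then
$d_\Q\bigl((A^0)^{\oplus k},(A^1)^{\oplus k}\bigr)\le1/(9k)$.
\end{proposition}

\begin{proof}
We define an invertible operator $T$ on $H\otimes\Q^k$, letting each $\Xi_v$ act on the factor $\Q^k$. On the summand of an unknown $v$, put
\[
T(w,t):=(w+\Xi_vt,\ t),\qquad w,t\in Z_v\otimes\Q^k.
\]
On the summand of an equation $e$, put
\[
T(w_2,w_3,t):=\bigl(w_2+\Xi_{v(e,2)}t,\ w_3+\Xi_{v(e,3)}t,\ t\bigr),\qquad w_2,w_3,t\in\Q^M\otimes\Q^k.
\]
Then $T$ commutes with $J\otimes I_k$ and with every $\rho(s)\otimes I_k$. The operator $T(R^0\otimes I_k)-(R^1\otimes I_k)T$ vanishes on the summands of the unknowns. On the summand of $e$, all its components vanish except the first coordinate of the slot $(e,1)$, which is
\[
\Bigl(\sum_{i=1}^3a_{ei}\Xi_{v(e,i)}-b_eI_k\Bigr)t.
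\]
This map has rank at most $M$. Hence $\dis(T)\le MN$, while $\dim(H\otimes\Q^k)\ge9MNk$.
\end{proof}

\begin{proposition}[Scalar unsolvability gives lower bounds]\label{prop:lower}
Suppose that every complex assignment violates at least $\delta N$ equations. Then
\[
d_\CC(A^0,A^1)\ge\frac{\delta}{15(2+5C_0)}.
\]
\end{proposition}

\begin{proof}
Extend scalars to $\CC$ throughout, and let $T$ be invertible with distortion $D$. Proposition \ref{prop:commutant} gives an operator $T'$ that commutes with $\rho$ and satisfies $\rk(T-T')\le C_0D$. Consequently,
\begin{equation}\label{eq:three}
\dim\ker T'\le C_0D,\quad
\rk(T'J-JT')\le(1+2C_0)D,\quad
\rk(T'R^0-R^1T')\le(1+2C_0)D.
\end{equation}
The representations $Z_v$ are irreducible, nontrivial and pairwise inequivalent. By Schur's lemma, $T'$ preserves $H_0$ and acts on each $Z_v\otimes\CC^2$ as $I\otimes T_v$ for some $T_v\in M_2(\CC)$.

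Call $v$ \emph{good} if $T_v$ is invertible and commutes with $J_0$, and \emph{bad} otherwise. For good $v$ there are $\tau_v\ne0$ and $\xi_v\in\CC$ such that
\[
T_v(w,t)=\tau_v\,(w+\xi_vt,\ t).
\]
Set $\xi_v:=0$ for bad $v$. We now count the equations violated by this assignment.

A bad unknown contributes at least $\dim Z_v\ge M\deg(v)$ to one of the first two quantities in \eqref{eq:three}. So at most $(1+3C_0)D/M$ equations involve a bad unknown.

Next let $e$ be a violated equation whose three unknowns are good. The vector $u:=((0,1),(0,1),(0,1))$ lies in $U_e^0$. The operator $T'$ preserves each $Z_{e,i}\otimes\CC^2$, and it maps $\CC^M\otimes u$ onto $\CC^M\otimes u'$, where
\[
u':=\bigl((\tau_{v(e,i)}\xi_{v(e,i)},\ \tau_{v(e,i)})\bigr)_{i=1}^3.
\]
If $u'$ belonged to $U_e^1$, then the three numbers $\tau_{v(e,i)}$ would coincide, and dividing by their common value would show that equation $e$ holds. Hence $u'\notin U_e^1$. Different equations use independent slots, so by \eqref{eq:image} each such $e$ contributes at least $M$ to the rank of $T'R^0$ modulo $\im R^1$. That rank is at most $\rk(T'R^0-R^1T')$. So there are at most $(1+2C_0)D/M$ such equations.

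Adding the two counts gives $\delta N\le(2+5C_0)D/M$. The claim follows because $\dim H\le15MN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Apply the construction to the system of Proposition \ref{prop:system}, and put $A:=\widehat{A^0}$ and $B:=\widehat{A^1}$. Propositions \ref{prop:upper} and \ref{prop:lower}, followed by Lemma \ref{lem:pairs} with $\ell=10$, give both inequalities with
\[
c:=\frac{1}{6\cdot10^5\cdot900\,(2+5C_0)}.
\]
The dimension $n=10\dim H$ tends to infinity with $M$.
\end{proof}

\section{Linear sofic representations}\label{sec:sofic}

\subsection{Rank ultraproducts and amplification}

Fix a nonprincipal ultrafilter $\omega$ on $\N$. Given positive integers $(n_j)$, put $\nu((x_j)):=\lim_\omega\rk(x_j)/n_j$ for $x_j\in M_{n_j}(F)$, and define
\[
\cM=\cM(n_j):=\Bigl(\prod_jM_{n_j}(F)\Bigr)\Big/\{x:\nu(x)=0\}.
\]
Like any metric ultraproduct, $\cM$ is complete for the metric $\nu(x-y)$. An element $x$ is invertible if and only if $\nu(x)=1$, and it is then represented by invertible matrices. Idempotents of $\cM$ are represented by idempotent matrices, and the usual rank inequalities pass to $\nu$.

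\begin{definition}[cf.\ \cite{AP17}]
A \emph{linear sofic representation} of a group $G$ is an injective homomorphism $\Theta:G\to\cM^\times$. Two homomorphisms to $\cM^\times$ are \emph{conjugate} if they differ by an inner automorphism of $\cM^\times$. Given positive integers $(r_j)$, the \emph{$(r_j)$-amplification} of a homomorphism is its composition with the map $\cM(n_j)\to\cM(n_jr_j)$ given by $(x_j)\mapsto(x_j\otimes I_{r_j})$.
\end{definition}

Sequences of pairs $A^j,B^j\in\GL_{n_j}(F)^2$ define two homomorphisms $\mathbf F_2\to\cM^\times$. These are conjugate exactly when $\lim_\omega d_F(A^j,B^j)=0$.

\begin{theorem}[Which amplifications cancel]\label{thm:dichotomy}
For a sequence $(r_j)$ of positive integers, the following are equivalent.
\begin{enumerate}
\item[(i)] The sequence is bounded along $\omega$, that is, $\{j:r_j=k\}\in\omega$ for some $k$.
\item[(ii)] For every group $G$ and every $(n_j)$, homomorphisms $G\to\cM(n_j)^\times$ with conjugate $(r_j)$-amplifications are conjugate.
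\item[(iii)] For every $(n_j)$, linear sofic representations $\mathbf F_2\to\cM(n_j)^\times$ with conjugate $(r_j)$-amplifications are conjugate.
\end{enumerate}
\end{theorem}

The implication (iii)$\Rightarrow$(i) will follow from Theorem \ref{thm:finite}. For (i)$\Rightarrow$(ii) we need versions of Fitting's lemma and of the cancellation of direct summands, the two classical steps behind the Krull--Schmidt theorem.

\subsection{Idempotents in centralizers}

Let $\cA$ be the centralizer of an arbitrary subset of $\cM$. It is a closed subalgebra. Idempotents $e,f\in\cA$ are \emph{equivalent}, written $e\sim f$, if there are $x\in f\cA e$ and $y\in e\cA f$ with $yx=e$ and $xy=f$. We call $x$ an \emph{equivalence} from $e$ to $f$, with inverse $y$.

Observe that $u\in e\cA e$ is invertible in $e\cA e$ whenever $\nu(u)=\nu(e)$. Indeed, $u+1-e$ is then invertible in $\cM$, and its inverse lies in $\cA$ and commutes with $e$. For $z\in\cM$, put $\sigma(z):=\lim_{m\to\infty}\nu(z^m)$.

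\begin{lemma}[Fitting decomposition]\label{lem:fitting}
Let $p,q\in\cA$ be idempotents, and let $x\in q\cA p$ and $y\in p\cA q$. There are idempotents $e\in p\cA p$ and $f\in q\cA q$ such that $e\sim f$ and $\nu(e)=\sigma(yx)$.
\end{lemma}

\begin{proof}
Put $z:=yx$ and $\eta_m:=\nu(z^m)-\sigma(z)$, so that $\eta_m$ decreases to $0$. The Frobenius rank inequality gives, for $l\ge m$ and $a\in\cM$,
\begin{equation}\label{eq:frobenius}
\nu(z^ma)\le\nu(z^la)+\eta_m,\qquad\nu(az^m)\le\nu(az^l)+\eta_m.
\end{equation}
Taking generalized inverses coordinatewise, choose $w_m\in\cM$ with $z^{2m}w_mz^{2m}=z^{2m}$ and $w_mz^{2m}w_m=w_m$. Then $e_m:=z^mw_mz^m$ is an idempotent in $p\cM p$. We have $z^m(1-e_m)=(1-z^{2m}w_m)z^m$ and $(1-e_m)z^m=z^m(1-w_mz^{2m})$. So \eqref{eq:frobenius} with $l=2m$ gives
\begin{equation}\label{eq:approx}
\nu\bigl(z^m(1-e_m)\bigr)\le\eta_m,\qquad\nu\bigl((1-e_m)z^m\bigr)\le\eta_m.
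\end{equation}
For $l\ge m$, write $e_m-e_l=e_m(1-e_l)-(1-e_m)e_l$. By \eqref{eq:frobenius} and \eqref{eq:approx},
\[
\nu(e_m-e_l)\le\nu\bigl(z^m(1-e_l)\bigr)+\nu\bigl((1-e_m)z^m\bigr)\le3\eta_m.
\]
Hence $(e_m)$ converges to an idempotent $e\in p\cM p$.

If $a$ commutes with $z$, then \eqref{eq:approx} bounds both $\nu((1-e_m)ae_m)$ and $\nu(e_ma(1-e_m))$ by $\eta_m$, so $a$ commutes with $e$. Therefore $e\in\cA$ and $ez=ze$. Since $z^me_mz^m=z^{2m}$, we also have $\sigma(z)\le\nu(ze_m)\le\nu(e_m)\le\nu(z^m)$. In the limit, $\nu(ze)=\nu(e)=\sigma(z)$. Thus $ze$ has an inverse $w$ in $e\cA e$. Now $(wy)(xe)=e$, so $f:=(xe)(wy)$ is an idempotent in $q\cA q$ that is equivalent to $e$.
\end{proof}

\begin{lemma}[Cancellation of a summand]\label{lem:subtract}
Let $e,e'$ and $f,f'$ be two pairs of orthogonal idempotents in $\cA$. If $e+e'\sim f+f'$ and $e\sim f$, then $e'\sim f'$.
\end{lemma}

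\begin{proof}
Let $t$ be an equivalence from $e+e'$ to $f+f'$ with inverse $t'$, and let $x$ be an equivalence from $e$ to $f$ with inverse $y$. Choose a sequence of scalars $\lambda=(\lambda_j)$ such that $yte+\lambda$ and $1+\lambda t'x$ are invertible in $\cM$. This is possible because, once representatives are fixed, only finitely many values of each $\lambda_j$ are excluded, and $F$ is infinite.

These two invertible elements lie in $\cA$, and they commute with $e$ and with $e+e'$, respectively. Hence $t+\lambda x=t(1+\lambda t'x)$ is an equivalence from $e+e'$ to $f+f'$, and its corner
\[
u:=f(t+\lambda x)e=x(yte+\lambda)
\]
is an equivalence from $e$ to $f$. Let $u'$ be the inverse of $u$. By block elimination, the Schur complement $f'te'-(f'te)u'(fte')$ is an equivalence from $e'$ to $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The implication (ii)$\Rightarrow$(iii) is immediate.

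Assume (i), and let $\Theta_1,\Theta_2$ have conjugate $k$-fold amplifications. Let $\cA$ be the centralizer of $\{\Theta_1(g)\oplus\Theta_2(g):g\in G\}$ in $\cM(2n_j)$, and put $p:=1\oplus0$ and $q:=0\oplus1$. The algebra $M_k(\cA)$ is again a centralizer in a rank ultraproduct, and the hypothesis says that $p\otimes I_k\sim q\otimes I_k$ in it. We must show that $p\sim q$ in $\cA$.

We construct idempotents $e_i\sim f_i$ recursively. Put $p_i:=p-\sum_{l<i}e_l$ and $q_i:=q-\sum_{l<i}f_l$, and let
\[
\sigma_i:=\sup\{\sigma(yx):x\in q_i\cA p_i,\ y\in p_i\cA q_i\}.
\]
Lemma \ref{lem:fitting} supplies equivalent idempotents $e_i\in p_i\cA p_i$ and $f_i\in q_i\cA q_i$ with $\nu(e_i)\ge\sigma_i/2$. The $e_i$ are pairwise orthogonal, as are the $f_i$. Hence $\sum_i\nu(e_i)\le1$ and $\sigma_i\to0$. The sums $e:=\sum_ie_i$ and $f:=\sum_if_i$ converge, as do the sums of the equivalences and of their inverses. So $e\sim f$.

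Put $p':=p-e$ and $q':=q-f$. Let $x\in q'\cA p'$ and $y\in p'\cA q'$. Then $z:=yx$ satisfies $\sigma(z)\le\sigma_i$ for all $i$, so $\sigma(z)=0$. The identity $(p'-z)(p'+z+\dots+z^{m-1})=p'-z^m$ now shows that $\nu(p'-z)=\nu(p')$. Thus
\begin{equation}\label{eq:radical}
p'-yx\text{ is invertible in }p'\cA p'\qquad\text{for all }x\in q'\cA p',\ y\in p'\cA q'.
\end{equation}

Lemma \ref{lem:subtract}, applied in $M_k(\cA)$, gives $p'\otimes I_k\sim q'\otimes I_k$. Reading off a diagonal entry, we get $p'=\sum_{b=1}^ky_bx_b$ with $x_b\in q'\cA p'$ and $y_b\in p'\cA q'$. Put $u_i:=p'-\sum_{b\le i}y_bx_b$. If $u_{i-1}$ is invertible in $p'\cA p'$, then by \eqref{eq:radical} so is
\[
u_i=u_{i-1}\bigl(p'-(u_{i-1}^{-1}y_i)x_i\bigr).
\]
Starting from $u_0=p'$, we find that $u_k=0$ is invertible in $p'\cA p'$. Hence $p'=0$, and $q'=0$ because $\nu(q')=\nu(p')$. So $p=e\sim f=q$, which proves (ii).

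Finally, suppose that (i) fails, so that $\lim_\omega1/r_j=0$. For each $j$, take pairs $A^j,B^j$ of some size $N_j\ge j$ from Theorem \ref{thm:finite} with $k=r_j$. To make the resulting homomorphisms injective, we add a small common summand of dimension $m_j:=\lfloor cN_j/8\rfloor$.

Since $\mathbf F_2$ is residually finite, for large $j$ we can choose finite quotients $G_j$ with $|G_j|\le m_j/2$, such that each $g\ne1$ survives in all but finitely many of them. Let $C^j\in\GL_{m_j}(\Q)^2$ be given by as many copies of the regular representation of $G_j$ as fit, together with a trivial summand. For the finitely many remaining $j$, let $C^j$ be trivial. For $g\ne1$ and large $j$, the image of $g$ in this representation differs from the identity in rank at least $m_j/4$. Hence $(A^j\oplus C^j)$ and $(B^j\oplus C^j)$ define linear sofic representations $\Theta_1,\Theta_2$ of $\mathbf F_2$. Their $(r_j)$-amplifications are conjugate, because the amplified pairs are at distance at most $1/r_j$.

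Let $T$ be any invertible matrix over $F$, with distortion $D$ between $A^j\oplus C^j$ and $B^j\oplus C^j$. Its upper left $N_j\times N_j$ block has distortion at most $D$ between $A^j$ and $B^j$, and its kernel has dimension at most $m_j$. Making this block invertible raises the distortion by at most $4m_j$. By Remark \ref{rem:field}, we get $cN_j\le D+4m_j$, so $D\ge cN_j/2$. Thus $\Theta_1$ and $\Theta_2$ are not conjugate, and (iii) fails.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have determined which amplifications of linear sofic representations can be cancelled in characteristic zero. The obstruction is that an error of rank one is negligible among $k\times k$ matrices, yet it can be present in many of their entries at once. An approximate conjugacy between amplifications therefore need not yield one between single copies. In particular, a space of linear sofic representations formed modulo amplification, on the model of \cite{Pau11}, identifies representations that are not conjugate.

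Two points are left open. Proposition \ref{prop:commutant} uses Hermitian geometry, so our proof of Theorem \ref{thm:finite} does not cover a fixed field of positive characteristic. Also, the argument for bounded multiplicities is qualitative: it gives no explicit bound on $d_F(A,B)$ in terms of $k$ and $d_F(A^{\oplus k},B^{\oplus k})$.

\end{document}
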